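\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\relint}{relint}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
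\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Star abelianisations of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enugandla, Fang, Fourier and Steinert realised the Dynkin abelianisations of classical flag varieties as Schubert varieties of higher rank. We attach a cone of degree vectors to every family of edge-disjoint stars in the Dynkin diagram of an arbitrary simple Lie algebra. On these cones the degenerate modules are Demazure modules of a Kac--Moody algebra, and the degenerate flag varieties are Schubert varieties. This covers all types and all sets of edges, and gives new Schubert degenerations already in type $\tt A$. In types $\tt A$, $\tt D$ and $\tt E$ we prove the converse: no other degree vector leads to Demazure modules with root vectors acting as root vectors.
\end{abstract}
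\maketitle

\section{Introduction}

Let $\g=\n_+\oplus\h\oplus\n_-$ be a finite-dimensional complex simple Lie algebra. A subadditive function $\bd$ on the positive roots filters $\n_-$ and every simple module $V(\lambda)$. The associated graded objects are a partially abelianised Lie algebra $\n_-^\bd$ and a cyclic module $V^\bd(\lambda)$ over it. The closure of the highest weight orbit in $\mathbb P(V^\bd(\lambda))$ is the degenerate flag variety $\cF^\bd(\lambda)$. The constant function $1$ gives the PBW degenerations of \cite{FFL11a,FFL11b,Fei12}.

In types $\tt A$ and $\tt C$, the PBW degenerate flag varieties are Schubert varieties \cite{CL15}, and the modules are Demazure modules \cite{CLL16}. Partial degenerations in type $\tt A$ were treated in \cite{CFFFR17}. Enugandla, Fang, Fourier and Steinert \cite{EFFS24} asked how far a flag variety can be degenerated while remaining a Schubert variety. They showed that in the classical types one may subdivide any set of edges of the Dynkin diagram, in such a way that the type is preserved. The degree vectors concerned are the relative interior points of their \emph{Dynkin cones}. Polyhedral counterparts in type $\tt B$ are given in \cite{Fou26}. For the exceptional types, Enugandla \cite{Enu22} added a single node so as to obtain a diagram of finite or affine type, and verified the necessary dimension equalities by computer. The general affine and indefinite cases are raised as a problem in \cite{EFFS24}.

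In this paper edges are replaced by \emph{stars}, that is, non-empty sets of edges through a common vertex. A family $\bc$ of edge-disjoint stars determines a cone $F^\bc$ of degree vectors. Splitting the centre of each star in two gives the Dynkin diagram of a Kac--Moody algebra $\wt\g$, which may be of finite, affine or indefinite type.

\begin{thm*}[Theorem \ref{Thm:Main}, Corollary \ref{Cor:Geom}]
Let $\g$ be of any type, let $\bc$ be any family of edge-disjoint stars, and let $\bd\in\relint(F^\bc)$. There is an element $w_\bc$ of the Weyl group of $\wt\g$ such that every $V^\bd(\lambda)$ is a Demazure module of $\wt\g$ associated to $w_\bc$. For every $\bd$ in the closed cone $F^\bc$, the variety $\cF^\bd(\lambda)$ is a Schubert variety.
\end{thm*}

Stars with one edge give the Dynkin abelianisations, now for every set of edges in every type. Larger stars give more. For instance, the flag variety of $\mathrm{SL}_4$ degenerates to a Schubert variety of type $\tt D_4$. The faces of $F^\bc$ are again cones of this kind, which yields the conjecture of \cite{EFFS24} on the boundary of a Dynkin cone. In type $\tt C$ the definition of those cones needs a correction, explained in Section \ref{Sec:Compare}.

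In the simply-laced types the construction is exhaustive.

\begin{thm*}[Theorem \ref{Thm:Converse}]
Let $\g$ be of type $\tt A$, $\tt D$ or $\tt E$. Suppose that $\n_-^\bd$ can be identified, root vector by root vector, with the inversion subalgebra of a Weyl group element of some symmetrisable Kac--Moody algebra, so that the degenerate fundamental modules become Demazure modules. Then $\bd$ lies in one of the cones $F^\bc$.
\end{thm*}

In particular, the theorem of \cite{CLL16} on the full PBW degeneration has no analogue in types $\tt D$ and $\tt E$, even if all symmetrisable Kac--Moody algebras are allowed. In the other types we do not obtain a classification. Remark \ref{Rem:C2} shows that the second theorem fails in type $\tt C_2$.

The proofs in \cite{CLL16,EFFS24,Enu22} use the defining relations of Demazure modules and a study of the fundamental modules. We proceed differently. We embed $\g$ in $\wt\g$ and conjugate by a unipotent element. Taking leading terms then maps $V^\bd(\lambda)$ onto the Demazure module. To compare dimensions we split one star at a time, and Chevalley's formula reduces each step to an identity of alternating polynomials. For a single star, our Weyl group element has the form found in \cite{CFFFR17,EFFS24,Enu22}, and the tables of \cite{Enu22} already contain some stars with two edges at the branch vertex in type $\tt E$.

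Section \ref{Sec:Prelim} fixes notation, and Section \ref{Sec:Results} introduces the star cones and states the results. Section \ref{Sec:One} treats a single star. The two theorems are proved in Sections \ref{Sec:Proof} and \ref{Sec:Converse}.

\section{Partial abelianisations and Demazure modules}\label{Sec:Prelim}

Let $I$ be the vertex set of the Dynkin diagram and $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. We write $\Phi^+$ for the positive roots, $\Lambda^+$ for the dominant integral weights and $\varpi_i$ for the fundamental weights. An element of the root lattice is written $\beta=\sum_i k_i(\beta)\alpha_i$. For $J\subseteq I$, the positive roots supported on $J$ form the set $\Phi_J^+$. The same notation is used for Kac--Moody algebras, with a tilde for $\wt\g$.

\subsection{Filtrations}
We follow \cite[Section 2]{EFFS24}. Let $\mathcal D(\g)\subseteq\mathbb R^{\Phi^+}$ be the cone of all $\bd=(d_\beta)$ with $d_\alpha+d_\beta\ge d_{\alpha+\beta}$ whenever $\alpha,\beta,\alpha+\beta\in\Phi^+$. Fix root vectors $f_\beta\in\g_{-\beta}$. The Lie algebra $\n_-^\bd$ has a basis $f_\beta^\bd$. The bracket of $f_\alpha^\bd$ and $f_\beta^\bd$ is the one in $\n_-$ if $\alpha+\beta$ is a root and $d_{\alpha+\beta}=d_\alpha+d_\beta$, and is zero otherwise.

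Let $V(\lambda)_{\le t}$ be the span of the vectors $f_{\beta_1}\cdots f_{\beta_r}v_\lambda$ with $\sum d_{\beta_i}\le t$. The associated graded space $V^\bd(\lambda)$ is an $\n_-^\bd$-module generated by the class $v_\lambda^\bd$ of $v_\lambda$, and
$$\cF^\bd(\lambda):=\overline{\exp(\n_-^\bd)\cdot[v_\lambda^\bd]}\subseteq\mathbb P(V^\bd(\lambda)).$$
Adding a linear function of $\beta$ to $\bd$ changes these objects only by a regrading.

\subsection{Inversion sets}
For an element $w$ of the Weyl group of a symmetrisable Kac--Moody algebra, put $\Inv(w):=\{\beta>0\mid w\beta<0\}$. This is a finite set of real roots, and it contains every root in the convex cone which it spans. We call $\beta\in\Inv(w)$ a \emph{cover} of $w$ if $\ell(ws_\beta)=\ell(w)-1$. The next lemma is due to Dyer, see \cite{DH16}. We include a short proof.

\begin{lemma}\label{Lem:Cover}
A cover of $w$ is not a non-negative combination of the other elements of $\Inv(w)$.
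\end{lemma}

\begin{proof}
List $\Inv(w)=\{\beta_1,\dots,\beta_r\}$ according to a reduced word read from the right, and let $\beta=\beta_q$ be a cover. Deleting the corresponding letter leaves a reduced word, so
$$\Inv(ws_\beta)=\{\beta_l\mid l<q\}\cup\{s_\beta\beta_l\mid l>q\}.$$
Suppose $\beta=x+y$, where $x$ and $y$ are non-negative combinations of the $\beta_l$ with $l<q$ and $l>q$, respectively. Then $x+s_\beta y$ is a multiple of $\beta$ and a non-trivial non-negative combination of $\Inv(ws_\beta)$. Hence $\beta\in\Inv(ws_\beta)$, which is false.
\end{proof}

\subsection{Demazure modules and Schubert varieties}
For dominant $\nu$, let $V_w(\nu)=U(\mathfrak b)v_{w\nu}$ be the Demazure module. Translation by $w^{-1}$ identifies it with $U(\n_w)v_\nu$, where $\n_w:=\bigoplus_{\beta\in\Inv(w)}\g_{-\beta}$. Let $X_w$ be the Schubert variety in the full flag variety, and let $\cL_\nu$ be the line bundle of an integral weight $\nu$, normalised to be globally generated for dominant $\nu$. The Demazure operators are
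$$D_i(f)=\frac{f-e^{-\alpha_i}s_i(f)}{1-e^{-\alpha_i}},\qquad D_w=D_{i_1}\cdots D_{i_r}\quad\text{for a reduced word }w=s_{i_1}\cdots s_{i_r}.$$
Let $\chi_w(f)$ be the sum of the coefficients of $D_w(f)$. We use the following results, which hold for all symmetrisable Kac--Moody algebras over $\mathbb C$; see \cite{Mat88} and \cite[Chapters VIII and XI]{Kum02}.
\begin{enumerate}
\item[(S1)] Schubert varieties, in full and partial flag varieties, are normal and Cohen--Macaulay and have rational singularities.
\item[(S2)] (Demazure's formula) $\chi(X_w,\cL_\nu)=\chi_w(e^\nu)$ for every $\nu$. For dominant $\nu$ this number is $\dim V_w(\nu)$.
\item[(S3)] (Chevalley's formula) The restriction of $\cL_\nu$ to $X_w$ is the sheaf of the divisor $\sum_\beta\langle\nu,\beta^\vee\rangle X_{ws_\beta}$, where $\beta$ runs through the covers of $w$.
\end{enumerate}
The number $\chi_w(e^\nu)$ depends only on the values of $\nu$ on the simple coroots occurring in $w$. In computing it, we identify weights which agree on all simple coroots.

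\begin{definition}
A \emph{Demazure datum} for $\bd$ consists of a symmetrisable Kac--Moody algebra $\wt\g$, an element $w$ of its Weyl group, and a Lie algebra isomorphism $\sigma:\n_-^\bd\to\wt\n_w$ sending each $f_\beta^\bd$ to a root vector. It \emph{realises} $V^\bd(\lambda)$, with dominant weight $\nu$, if
$$V^\bd(\lambda)\longrightarrow U(\wt\n_w)v_\nu,\qquad x\,v_\lambda^\bd\longmapsto\sigma(x)v_\nu\quad(x\in U(\n_-^\bd)),$$
is a well-defined bijection.
\end{definition}

The isomorphisms in \cite{CLL16,EFFS24,Enu22} are of this form.

\section{Star abelianisations: main results}\label{Sec:Results}

\subsection{Star cones}
A \emph{star} is a pair $\tau=(i,N)$, where $i\in I$ is the \emph{centre} and $N$ is a non-empty set of neighbours of $i$. Its edges are the $\{i,j\}$ with $j\in N$, and its vertices are the elements of $\{i\}\cup N$. A multiple bond counts as one edge. A \emph{star system} is a set $\bc$ of stars, no two of which share an edge. For $\tau=(i,N)$ put
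$$h_\tau(\beta):=-\sum_{j\in N}a_{ij}k_j(\beta),\qquad \mu_\tau(\beta):=\min\bigl(k_i(\beta),h_\tau(\beta)\bigr).$$

\begin{definition}
The \emph{star cone} $F^\bc$ consists of the functions
$$d_\beta=L(\beta)-\sum_{\tau\in\bc}a_\tau\mu_\tau(\beta)\qquad(\beta\in\Phi^+),$$
where $L$ is linear and all $a_\tau\ge0$.
\end{definition}

Since $\mu_\tau$ is superadditive, $F^\bc\subseteq\mathcal D(\g)$. We have $L(\alpha_i)=d_{\alpha_i}$, and $a_\tau=d_{\alpha_i}+d_{\alpha_j}-d_{\alpha_i+\alpha_j}$ for each edge $\{i,j\}$ of $\tau$. So $F^\bc$ is simplicial modulo linear functions. Its relative interior is given by $a_\tau>0$ for all $\tau$, and its faces are the $F^{\bc'}$ with $\bc'\subseteq\bc$.

To \emph{split} $\tau=(i,N)$, add a vertex $\tau$ and join it to $i$ by a simple edge. Then replace each edge $\{i,j\}$, $j\in N$, by an edge $\{\tau,j\}$ with $\wt a_{\tau j}=a_{ij}$ and $\wt a_{j\tau}=a_{ji}$. Splitting all stars of $\bc$ gives a tree on $I\sqcup\bc$ in which no two new vertices are adjacent. Let $\wt\g$ be its Kac--Moody algebra, which is symmetrisable. Define
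$$\psi(\beta):=\sum_{i\in I}k_i(\beta)\wt\alpha_i+\sum_{\tau\in\bc}\mu_\tau(\beta)\wt\alpha_\tau,\qquad\Psi(\lambda):=\sum_{i\in I}\langle\lambda,\alpha_i^\vee\rangle\wt\varpi_i.$$

If $\tau$ is a single simple edge, neither $\mu_\tau$ nor the split diagram depends on which end is the centre. We fix the choice as follows. Let $z$ be the branch vertex in types $\tt D$ and $\tt E$, an end of the diagram in type $\tt A$, and an end of the multiple edge otherwise. \emph{The centre of a single simple edge is always the end farther from $z$.}

The \emph{arm} $J_\tau$ is the connected component of the centre $i_\tau$ after the edges of $\tau$ have been deleted.

\begin{lemma}\label{Lem:Arm}
\begin{enumerate}
\item The arm $J_\tau$ is a path with simple edges, $i_\tau$ is one of its ends, and $z\notin J_\tau\setminus\{i_\tau\}$.
\item If $\tau\ne\tau'$ belong to a star system and $J_{\tau'}$ contains a vertex of $\tau$, then $|J_\tau|<|J_{\tau'}|$. In particular, the centres in a star system are distinct.
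\end{enumerate}
\end{lemma}

\begin{proof}
(1) The arm of a single simple edge does not contain $z$, so it contains no branch vertex and no multiple edge. If $\tau$ is a single multiple edge, the diagram is a path whose other edges are simple. If $\tau$ has at least two edges, then either $J_\tau=\{i_\tau\}$, or $i_\tau$ is the branch vertex and $J_\tau$ consists of it and one leg.

(2) The two stars share no edge, so all of $\tau$ lies in the path $J_{\tau'}$. If $\tau$ has two edges, its centre is an inner vertex of this path and has no further edge, so $|J_\tau|=1$. Otherwise $\tau$ is a simple edge. By (1), $z$ and $i_{\tau'}$ lie on the same side of it, so $J_\tau\subseteq J_{\tau'}\setminus\{i_{\tau'}\}$.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{Thm:Main}
Let $\g$ be simple, let $\bc$ be a star system, and let $\bd\in\relint(F^\bc)$. There exist
\begin{enumerate}
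\item[-] an element $w_\bc$ of the Weyl group of $\wt\g$ with $\Inv(w_\bc)=\psi(\Phi^+)$,
\item[-] a Lie algebra isomorphism $\sigma:\n_-^\bd\to\wt\n_{w_\bc}$ with $\sigma(f_\beta^\bd)\in\wt\g_{-\psi(\beta)}$,
\end{enumerate}
which realise $V^\bd(\lambda)$ with dominant weight $\Psi(\lambda)$ for every $\lambda\in\Lambda^+$. Thus $V^\bd(\lambda)\cong\wt V_{w_\bc}(\Psi(\lambda))$.
\end{theorem}

\begin{corollary}\label{Cor:Geom}
For every $\bd\in F^\bc$, boundary points included, $\cF^\bd(\lambda)$ is isomorphic to a Schubert variety. It is normal and Cohen--Macaulay, has rational singularities, and is a flat degeneration of the flag variety $G/P_\lambda\subseteq\mathbb P(V(\lambda))$.
\end{corollary}

\begin{theorem}\label{Thm:Converse}
Let $\g$ be simply-laced and $\bd\in\mathcal D(\g)$. The following are equivalent:
\begin{enumerate}
\item $\bd$ lies in a star cone;
\item some Demazure datum realises $V^\bd(\lambda)$ for all $\lambda\in\Lambda^+$;
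\item some Demazure datum realises $V^\bd(\varpi_k)$ for all $k\in I$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor:NoPBW}
In type $\tt D_n$ with $n\ge4$ and in type $\tt E$, no $\bd$ with $\n_-^\bd$ abelian satisfies these conditions. This applies in particular to the PBW degeneration.
\end{corollary}

\begin{example}
In type $\tt A_3$ the star $(2,\{1,3\})$ gives $\wt\g$ of type $\tt D_4$. Its cone is spanned, modulo linear functions, by the indicator function of $\alpha_2$. In type $\tt A_n$ the number of star systems is the Pell number $1,2,5,12,29,\dots$, whereas there are $2^{n-1}$ Dynkin cones. Subdividing all edges of $\tt D_4$ gives $\tt E_6^{(1)}$. Subdividing all edges of $\tt E_8$ gives an indefinite algebra of rank $15$.
\end{example}

\subsection{Comparison with Dynkin cones}\label{Sec:Compare}
We use the notation of \cite[Section 3.1]{EFFS24}. There a Dynkin cone is attached to a subset $C$ of $\{1,\dots,n-1\}$, or of $\{1,\dots,n-3\}$ in type $\tt D_n$, and is defined by two lists of conditions, (PA) and (DO).

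In type $\tt C_n$ with $n-1\in C$, these lists do not imply the equalities
\begin{equation}\label{Eq:Missing}
2d_{\ve_i+\ve_k}=d_{2\ve_i}+d_{2\ve_k}\qquad(i<k).
\end{equation}
For $\tt C_2$, for example, (DO) imposes nothing. The equality is nevertheless needed for the module isomorphism. In the relevant Demazure module of type $\tt C_3$, the monomials $f_{\ve_1+\ve_2}^2$ and $f_{2\ve_1}f_{2\ve_2}$ both act non-trivially on the highest weight vector, and they have the same extremal weight in $V(\varpi_2)$. So their degrees must agree. We therefore include \eqref{Eq:Missing} in the definition. We claim nothing about the vectors which this excludes.

\begin{proposition}
With this convention, the Dynkin cone of $C$ is the star cone of $\bc=\{(j,\{j+1\})\mid j\in C\}$. Hence the conjecture of \cite[Section 3.2]{EFFS24} holds: on its boundary, $\cF^\bd(\lambda)$ is normal and Cohen--Macaulay with rational singularities.
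\end{proposition}

\begin{proof}
For $\tau=(j,\{j+1\})$, the function $k_j-\mu_\tau$ is the indicator function of $\{\ve_i-\ve_{j+1}\mid i\le j\}$. These functions and the linear functions satisfy (PA), (DO) and \eqref{Eq:Missing}. So $F^\bc$ lies in the Dynkin cone.

Conversely, take a point of the Dynkin cone, and subtract the point of $F^\bc$ which agrees with it on the roots of height at most two. The difference $\mathbf e$ satisfies all the defining equalities. The first family in (DO) shows, by induction on the height, that $\mathbf e$ vanishes on all $\alpha_i+\alpha_{i+1}+\dots+\alpha_l$, where $l\le n-1$ in type $\tt D_n$.

In type $\tt B$, the equality in (PA) for the sum of the short roots $\ve_i$ and $\ve_k$ then gives $\mathbf e=0$. In type $\tt D$, use first the sums $(\ve_k-\ve_{n-1})+(\ve_{n-1}+\ve_n)$ and then $(\ve_i-\ve_n)+(\ve_k+\ve_n)$. The latter sums also settle type $\tt C$ when $n-1\notin C$. When $n-1\in C$, use \eqref{Eq:Missing}, first with $k=n$. The last assertion is now Corollary \ref{Cor:Geom}.
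\end{proof}

\section{Splitting one star}\label{Sec:One}

To allow an induction, in this section $\g$ is any Kac--Moody algebra whose diagram is a tree. Let $\tau=(p,N)$ be a star whose arm is a path $J=\{1,\dots,p\}$ with simple edges, numbered consecutively. Call the new vertex $p+1$. Define $\wt\g$, $\psi$ and $\Psi$ as above for $\bc=\{\tau\}$, and write $h=h_\tau$.

\begin{definition}
A set $K\subseteq I$ is \emph{free} for $w$ if $\alpha_k\in\Inv(w)$ for all $k\in K$, and these simple roots, together with the elements of $\Inv(w)$ whose support avoids $K$, span a convex cone containing $\Inv(w)$.
\end{definition}

\begin{proposition}\label{Prop:Step}
Let $K\supseteq J$ be free for $w$. There is an element $\wt w$ of the Weyl group of $\wt\g$ such that
\begin{enumerate}
\item $\Inv(\wt w)=\psi(\Inv(w))$;
\item $K\setminus(\{p\}\cup N)$ is free for $\wt w$;
\item $\dim\wt V_{\wt w}(\Psi(\lambda))=\dim V_w(\lambda)$ for all dominant $\lambda$.
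\end{enumerate}
\end{proposition}

The rest of the section proves this. Let $w_J$ and $w_{J'}$ be the longest elements of the Weyl groups of $J$ and $J':=\{1,\dots,p-1\}$.

\subsection{Coordinates along the arm}
Put $k_0:=0$ and
$$\epsilon_a:=k_a-k_{a-1}\quad(1\le a\le p),\qquad\epsilon_{p+1}:=h-k_p.$$
Then $\langle\beta,\alpha_a^\vee\rangle=\epsilon_a(\beta)-\epsilon_{a+1}(\beta)$ for $a\in J$. So $W_J\cong S_{p+1}$ permutes the $\epsilon_a$ and fixes the $k_j$ with $j\notin J$. If a positive root $\beta$ is not in $\Phi_J^+$, all its $W_J$-conjugates are positive. Since $\epsilon_1=k_1$, we get $\epsilon_a(\beta)\ge0$ for all $a$. Thus
\begin{equation}\label{Eq:Mu}
\mu_\tau(\beta)=0\ \text{ if }\beta\in\Phi_J^+,\qquad\mu_\tau(\beta)=k_p(\beta)\ \text{ for all other positive roots.}
\end{equation}

Let $\Theta:=\Inv(w)\setminus\Phi_J^+$. Let $\mathcal G$ be the set of spanning roots in the definition of freeness, other than $\alpha_1,\dots,\alpha_p$. Their supports avoid $J$. Every $\beta\in\Theta$ has the form
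$$\beta=\sum_{\eta\in\mathcal G}b_\eta\eta+\sum_{a\in J}k_a(\beta)\alpha_a,\qquad b_\eta\ge0.$$
Its $W_J$-conjugates have the same form with the same $b_\eta$, so they lie in the cone spanned by $\Inv(w)$. Therefore \emph{$\Theta$ is $W_J$-stable}. It contains the conjugates
$$\eta^{(a)}:=\eta+h(\eta)(\alpha_a+\dots+\alpha_p)\qquad(\eta\in\mathcal G,\ 1\le a\le p+1),$$
where $\eta^{(p+1)}=\eta$. We have $\epsilon_b(\eta^{(a)})=\delta_{ab}h(\eta)$. Choose $t_a\ge0$ with $\sum t_a=1$ and $t_ah(\beta)=\epsilon_a(\beta)$. Comparing coordinates gives $\beta=\sum_{\eta,a}b_\eta t_a\eta^{(a)}$. Hence
\begin{equation}\label{Eq:Theta}
\Theta\text{ lies in the convex cone spanned by the roots }\eta^{(a)}.
\end{equation}

\subsection{The Weyl group element}
As $\Phi_J^+\subseteq\Inv(w)$, we can write $w=yw_J$ with $\ell(w)=\ell(y)+\ell(w_J)$. Then $\Inv(y)=w_J\Theta=\Theta$.

Let $\theta$ send $a\in J$ to $a+1$ and fix the other vertices. It identifies the diagram of $\g$ with the diagram of $\wt\g$ minus the vertex $1$. We also write $\theta$ for the induced maps on roots and Weyl groups, and put
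$$\wt w:=\theta(y)\,w_J.$$
The element $\theta(y)$ keeps $\wt\alpha_1,\dots,\wt\alpha_p$ positive. So the lengths add, and
$$\Inv(\wt w)=\wt\Phi_J^+\sqcup w_J\theta(\Theta).$$

Let $\phi(\beta):=\sum_ik_i(\beta)\wt\alpha_i+k_p(\beta)\wt\alpha_{p+1}$. On the root lattice of $\wt\g$, the group $W_J$ permutes the coordinates $k_a-k_{a-1}$, $1\le a\le p+1$. These take the values $(0,\epsilon_1,\dots,\epsilon_p)$ on $\theta(\beta)$ and $(\epsilon_1,\dots,\epsilon_p,0)$ on $\phi(\beta)$. It follows that $w_J\theta=\phi\,w_{J'}$, and so $w_J\theta(\Theta)=\phi(\Theta)$. With \eqref{Eq:Mu}, this proves (1).

For $a\le p$ we have $\phi(\eta^{(a)})=\phi(\eta^{(p)})+h(\eta)(\wt\alpha_a+\dots+\wt\alpha_{p-1})$. By \eqref{Eq:Theta}, the cone of $\Inv(\wt w)$ is therefore spanned by its elements
$$\wt\alpha_1,\dots,\wt\alpha_p,\qquad\phi(\eta),\qquad\phi(\eta)+h(\eta)(\wt\alpha_p+\wt\alpha_{p+1})\qquad(\eta\in\mathcal G).$$
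If $\eta=\alpha_k$ with $k\in K$, then $h(\eta)\ne0$ only for $k\in N$. So each root in this list is either a simple root indexed by $K\setminus(\{p\}\cup N)$, or has support avoiding that set. This proves (2).

\subsection{A chain of Schubert divisors}
Put $x_1:=\varpi_1$, $x_{a+1}:=s_ax_a$ and $X_a:=e^{x_a}$. The group $W_J$ permutes $X_1,\dots,X_{p+1}$. We have $X_a/X_{a+1}=e^{\alpha_a}$, and $x_1+\dots+x_a=\varpi_a$ for $a\le p$.

\begin{lemma}\label{Lem:Koszul}
For every $f$ in the group ring of the weight lattice,
$$\chi_{yw_{J'}}(f)=\chi_w\Bigl(f\prod_{a=1}^p(1-X_a^{-1})\Bigr).$$
\end{lemma}

\begin{proof}
Let $u_a:=s_1\cdots s_a$ and $\alpha_{a,b}:=\alpha_a+\dots+\alpha_b$. Then $wu_p=yw_{J'}$. For $0\le a<p$ we have
$$u_a\Inv(wu_a)=\Inv(w)\setminus\{\alpha_{1,1},\dots,\alpha_{1,a}\}=:R_a.$$
Every element of $R_a$ is a non-negative combination of $\alpha_{1,a+1}$ and of elements of $R_a$ with $k_1=0$. Indeed, $\alpha_{1,b}=\alpha_{1,a+1}+\alpha_{a+2,b}$ for $b>a+1$. For the elements of $\Theta$ use \eqref{Eq:Theta}, noting that $k_1(\eta^{(b)})=0$ for $b\ge2$ and
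$$\eta^{(1)}=\eta^{(a+2)}+h(\eta)\alpha_{1,a+1}.$$

Let $\beta$ be a cover of $wu_a$. By Lemma \ref{Lem:Cover}, either $u_a\beta=\alpha_{1,a+1}$, which means $\beta=\alpha_{a+1}$, or $k_1(u_a\beta)=0$. So $\langle x_{a+1},\beta^\vee\rangle=\langle\varpi_1,u_a\beta^\vee\rangle$ equals $1$ for the cover $\alpha_{a+1}$ and $0$ for all other covers. By (S1) and (S3), the ideal sheaf of $X_{wu_{a+1}}$ in $X_{wu_a}$ is $\cL_{-x_{a+1}}$. Taking Euler characteristics and using (S2), we obtain
$$\chi_{wu_{a+1}}(f)=\chi_{wu_a}\bigl(f(1-X_{a+1}^{-1})\bigr).$$
Apply this for $a=p-1,\dots,0$.
\end{proof}

\subsection{Dimension counting}
Write $\lambda=\sum\lambda_i\varpi_i$, and let $\nu:=\sum_{j\notin J}\lambda_j\varpi_j$, which is $W_J$-invariant. Let $S$ be the Schur polynomial in $p+1$ variables of the partition with parts $\lambda_a+\dots+\lambda_p$, $1\le a\le p$. Then
$$D_{w_J}(e^\lambda)=e^\nu S(X_1,\dots,X_{p+1}).$$
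The same formula holds for $\Psi(\lambda)$ in $\wt\g$, with $\wt x_a=\wt\varpi_a-\wt\varpi_{a-1}$ for $1\le a\le p+1$, where $\wt\varpi_0=0$. Restriction along $\theta$ sends $\wt x_1$ to $0$, $\wt x_{a+1}$ to $x_a$, and $\Psi(\nu)$ to $\nu$. Therefore
$$\dim\wt V_{\wt w}(\Psi(\lambda))=\chi_y\bigl(e^\nu S(1,X_1,\dots,X_p)\bigr).$$
The argument of $\chi_y$ is $W_{J'}$-invariant, so we may replace $y$ by $yw_{J'}$. Lemma \ref{Lem:Koszul} gives
\begin{equation}\label{Eq:Dim}
\dim\wt V_{\wt w}(\Psi(\lambda))=\chi_y\bigl(e^\nu D_{w_J}(f)\bigr),\qquad f:=S(1,X_1,\dots,X_p)\prod_{a=1}^p(1-X_a^{-1}).
\end{equation}

We compute $D_{w_J}(f)$, treating the $X_a$ as independent variables. Let $\Alt_r$ be the alternating sum over the permutations of $X_1,\dots,X_r$. Put $l_a:=\lambda_a+\dots+\lambda_p+p+1-a$ for $a\le p$, and $l_{p+1}:=0$. Weyl's formula reads
$$D_{w_J}(f)=\frac{\Alt_{p+1}(X_1^pX_2^{p-1}\cdots X_p\,f)}{\prod_{a<b\le p+1}(X_a-X_b)}.$$
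Since $f$ is symmetric in $X_1,\dots,X_p$,
$$\Alt_p(X_1^p\cdots X_p\,f)=S(X_1,\dots,X_p,1)\prod_{a\le p}(X_a-1)\prod_{a<b\le p}(X_a-X_b).$$
The right hand side is $\det(X_b^{l_a})_{a,b\le p+1}$ evaluated at $X_{p+1}=1$. Subtracting the last column from the others turns it into $\Alt_p\prod_{a\le p}(X_a^{l_a}-1)$. Hence
$$\Alt_{p+1}(X_1^p\cdots X_p\,f)=\Alt_{p+1}\prod_{a\le p}(X_a^{l_a}-1)=\Alt_{p+1}(X_1^{l_1}\cdots X_p^{l_p}),$$
because every other monomial in the product omits two of the $p+1$ variables. Thus $D_{w_J}(f)=S(X_1,\dots,X_{p+1})$. Now \eqref{Eq:Dim} equals $\chi_y(D_{w_J}(e^\lambda))=\dim V_w(\lambda)$. This proves (3), and Proposition \ref{Prop:Step}.\qed

\section{Proof of Theorem \ref{Thm:Main}}\label{Sec:Proof}

We return to a simple Lie algebra $\g$ and a star system $\bc$.

\subsection{Iterating the splitting}
Order the stars by weakly decreasing size of their arms. By Lemma \ref{Lem:Arm}(2), each arm avoids the vertices of all earlier stars. So splitting the earlier stars changes neither this arm, nor the edges of its star $\tau$, nor the formula for $\mu_\tau$.

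The set $I$ is free for the longest element $w_0$. Starting from $w_0$, we may therefore apply Proposition \ref{Prop:Step} to the stars in turn. At each stage, the vertices of $I$ outside the stars already split form a free set. We obtain $w_\bc$ with
\begin{equation}\label{Eq:Result}
\Inv(w_\bc)=\psi(\Phi^+),\qquad\dim\wt V_{w_\bc}(\Psi(\lambda))=\dim V(\lambda)\quad(\lambda\in\Lambda^+).
\end{equation}

\subsection{An embedding of Lie algebras}
Define a linear map $\phi$ by $\phi(\alpha_i):=\wt\alpha_i+\wt\alpha_\tau$ if $i$ is the centre of $\tau\in\bc$, and $\phi(\alpha_i):=\wt\alpha_i$ if $i$ is not a centre. The $\phi(\alpha_i)$ are real roots with disjoint supports and Cartan integers $a_{ij}$. Their differences are not roots. So root vectors for the $\pm\phi(\alpha_i)$, suitably scaled, satisfy the Chevalley--Serre relations, and define an embedding $\g\subseteq\wt\g$. It sends $f_\beta$ to a root vector of the real root $-\phi(\beta)$.

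The vector $v:=v_{\Psi(\lambda)}$ is a highest weight vector of weight $\lambda$ for $\g$ in an integrable module. We identify $V(\lambda)$ with $U(\g)v\subseteq\wt V(\Psi(\lambda))$.

Put $r_\tau(\beta):=k_{i_\tau}(\beta)-\mu_\tau(\beta)\ge0$, so that $\phi(\beta)=\psi(\beta)+\sum_\tau r_\tau(\beta)\wt\alpha_\tau$. The Chevalley generators $e_\tau,f_\tau$ of the new vertices generate mutually commuting copies of $\mathfrak{sl}_2$.

\begin{lemma}\label{Lem:Top}
The element $\prod_\tau(\ad e_\tau)^{n_\tau}f_\beta$ is zero if $n_\tau>r_\tau(\beta)$ for some $\tau$. If $n_\tau=r_\tau(\beta)$ for all $\tau$, it spans $\wt\g_{-\psi(\beta)}$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Result}, $w_\bc\wt\alpha_\tau>0$. If $\psi(\beta)-\wt\alpha_\tau$ were a root, it would therefore be a second element of $\Inv(w_\bc)$ with the same $I$-coordinates as $\psi(\beta)$. There is no such element. So a generator $f'$ of $\wt\g_{-\psi(\beta)}$ is killed by every $\ad e_\tau$. Its weight for the $\tau$-th copy of $\mathfrak{sl}_2$ is
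$$-\langle\psi(\beta),\wt\alpha_\tau^\vee\rangle=k_{i_\tau}(\beta)+h_\tau(\beta)-2\mu_\tau(\beta)\ge r_\tau(\beta).$$
Hence $\prod_\tau(\ad f_\tau)^{r_\tau(\beta)}f'$ is non-zero. It lies in the line $\wt\g_{-\phi(\beta)}=\mathbb Cf_\beta$. The lemma follows from the representation theory of $\mathfrak{sl}_2$.
\end{proof}

\subsection{Leading terms}
After adding a linear function, we may assume $\bd=\sum_\tau a_\tau r_\tau$ with all $a_\tau>0$. Grade $\wt\g$ by the linear function on the root lattice for which $\deg e_\tau=a_\tau$ and $\g$ has degree zero. Then $\wt\g_{-\psi(\beta)}$ has degree $d_\beta$. Grade $\wt V(\Psi(\lambda))$ compatibly, with $\deg v=0$.

Let $g:=\exp(\sum_\tau e_\tau)$, which fixes $v$. By Lemma \ref{Lem:Top},
\begin{equation}\label{Eq:Lead}
\Ad(g)f_\beta=\sigma(f_\beta^\bd)+(\text{terms of degree}<d_\beta)
\end{equation}
for a unique generator $\sigma(f_\beta^\bd)$ of $\wt\g_{-\psi(\beta)}$. This defines a linear bijection $\sigma:\n_-^\bd\to\wt\n_{w_\bc}$. Comparing the components of degree $d_\alpha+d_\beta$ in $[\Ad(g)f_\alpha,\Ad(g)f_\beta]=\Ad(g)[f_\alpha,f_\beta]$ shows that $\sigma$ preserves brackets.

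By \eqref{Eq:Lead}, $g$ sends $V(\lambda)_{\le t}$ to vectors with components in degrees at most $t$. Taking the component of degree $t$ kills $V(\lambda)_{<t}$. We obtain a well-defined linear map
$$V^\bd(\lambda)\to\wt V(\Psi(\lambda)),\qquad f_{\beta_1}^\bd\cdots f_{\beta_r}^\bd v_\lambda^\bd\mapsto\sigma(f_{\beta_1}^\bd)\cdots\sigma(f_{\beta_r}^\bd)v.$$
Its image is $U(\wt\n_{w_\bc})v$. By \eqref{Eq:Result} this has the dimension of $V^\bd(\lambda)$, so the map is injective. Theorem \ref{Thm:Main} is proved.\qed

\subsection{Proof of Corollary \ref{Cor:Geom}}
After replacing $\bc$ by a subset, we have $\bd\in\relint(F^\bc)$. The theorem identifies $\cF^\bd(\lambda)$ with the closure $Y$ of $\exp(\wt\n_{w_\bc})[v]$. This is the translate by $w_\bc^{-1}$ of a Schubert variety in $\mathbb P(\wt V(\Psi(\lambda)))$, so (S1) applies.

As $Y$ does not depend on the $a_\tau>0$, we may take them to be integers. Let $\rho(t)$ act by $t^{-k}$ in degree $k$. By \eqref{Eq:Lead}, for all scalars $c_\beta$,
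$$\lim_{t\to0}\rho(t)\,g\exp\Bigl(\sum_\beta t^{d_\beta}c_\beta f_\beta\Bigr)[v]=\exp\Bigl(\sum_\beta c_\beta\sigma(f_\beta^\bd)\Bigr)[v].$$
So the flat limit of $\rho(t)g\cdot(G/P_\lambda)$ contains $Y$. The degree $k$ part of the homogeneous coordinate ring of $Y$ is dual to $U(\wt\n_{w_\bc})v^{\otimes k}$, which has dimension $\dim V(k\lambda)$. Thus $Y$ and $G/P_\lambda$ have the same Hilbert polynomial, and the flat limit equals $Y$.\qed

\section{The converse in simply-laced types}\label{Sec:Converse}

In Theorem \ref{Thm:Converse}, Theorem \ref{Thm:Main} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Assume (3). Let $(\wt\g,w,\sigma)$ be the datum, and let $\nu_k$ be the dominant weight which realises $V^\bd(\varpi_k)$. In this section $\wt\g$ is arbitrary, and $\psi:\Phi^+\to\Inv(w)$ denotes the bijection with $\sigma(f_\beta^\bd)\in\wt\g_{-\psi(\beta)}$.

\subsection{Coroots}
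We work in the dual root system of $\wt\g$, with an invariant form which is positive on the simple coroots. For a real coroot $x$ put $n(x,y):=2(x,y)/(x,x)$, so that $s_xy=y-n(x,y)x$. Two distinct simple coroots are \emph{adjacent} if their product is negative. The coroots $\gamma_\beta:=\psi(\beta)^\vee$ form the inversion set of $w$, and $n(\gamma_\alpha,\gamma_\beta)=\langle\psi(\alpha),\psi(\beta)^\vee\rangle$.

Define a linear map by $\pi(x):=\sum_k\langle\nu_k,x\rangle\alpha_k$. It sends positive coroots to non-negative combinations of simple roots. In particular, \emph{the image of a coroot never has coefficients of both signs}.

For a non-empty connected subset $S\subseteq I$, put $\beta_S:=\sum_{i\in S}\alpha_i$. We abbreviate $\gamma_{\beta_S}$, $d_{\beta_S}$ and $f_{\beta_S}^\bd$ to $\gamma_S$, $d_S$ and $f_S$, and write $\gamma_i$, $\gamma_{ij}$ and so on for small sets.

Recall that if $u$ is an extremal vector of weight $\nu$ and $\gamma$ is a positive real root, then $f_\gamma^ru\ne0$ exactly for $r\le\max(0,\langle\nu,\gamma^\vee\rangle)$. The last non-zero vector in this string is again extremal.

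\begin{lemma}\label{Lem:Basic}
\begin{enumerate}
\item $\supp\pi(\gamma_\beta)=\supp\beta$ and $\pi(\gamma_S)=\beta_S$. Each $\gamma_i$ is a simple coroot.
\item If $(\gamma_\alpha,\gamma_\beta)<0$, then $n(\gamma_\alpha,\gamma_\beta)=n(\gamma_\beta,\gamma_\alpha)=-1$ and $\alpha+\beta\in\Phi^+$. Moreover $\gamma_{\alpha+\beta}=\gamma_\alpha+\gamma_\beta$ and $d_{\alpha+\beta}=d_\alpha+d_\beta$.
\item For $k\in S\cap S'$, we have $f_Sf_{S'}v_{\varpi_k}^\bd\ne0$ if and only if $(\gamma_{S'},\gamma_S)\le0$.
\item If $S'\subsetneq S$ and $S\setminus S'$ is connected, then $n(\gamma_{S'},\gamma_S)=1$. Hence $\gamma_S-\gamma_{S'}$ is a positive coroot.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If a root $\beta$ is a sum of several positive roots, one of the summands has positive product with $\beta$, and removing it leaves a root. By induction and subadditivity, every monomial of weight $-\beta$ has degree at least $d_\beta$. So $f_\beta^\bd v_{\varpi_k}^\bd\ne0$ if and only if $k\in\supp\beta$. Also $f_S^2v_{\varpi_k}^\bd=0$. This gives the statements on $\pi$.

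Since $w\gamma_i<0$, the support of $\gamma_i$ contains a simple coroot in the inversion set, say $\gamma_\beta$. Then $\pi(\gamma_\beta)\le\alpha_i$, so $\beta=\alpha_i$.

(2) We have $(\ad f_\alpha^\bd)^rf_\beta^\bd\ne0$ for $r=-\langle\psi(\beta),\psi(\alpha)^\vee\rangle\ge1$, since this holds in $\wt\g$. As $\g$ is simply-laced, $r=1$. The same holds with $\alpha$ and $\beta$ exchanged, so $\psi(\alpha)$ and $\psi(\beta)$ have equal length. The non-zero bracket gives the remaining claims.

(3) The image of $f_{S'}v_{\varpi_k}^\bd$ is extremal, and its weight takes the value $1-n(\gamma_{S'},\gamma_S)$ on $\gamma_S$.

(4) Let $k\in S'$. Since $\langle\beta_{S'},\beta_S^\vee\rangle=1$, the vector $f_{\beta_S}f_{\beta_{S'}}v_{\varpi_k}$ vanishes already in $V(\varpi_k)$. By (3), $n(\gamma_{S'},\gamma_S)\ge1$. If it were larger than $1$, then $\pi(s_{\gamma_{S'}}\gamma_S)$ would have coefficients of both signs.
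\end{proof}

\subsection{Recovering the stars}
By Lemma \ref{Lem:Basic}(2), $\gamma_i$ and $\gamma_j$ can be adjacent only if $\{i,j\}$ is an edge. We then call the edge \emph{plain}, and we have $\gamma_{ij}=\gamma_i+\gamma_j$ and $d_{ij}=d_i+d_j$. For any other edge $\{i,j\}$, we call $m:=\gamma_{ij}-\gamma_i-\gamma_j$ its \emph{label}.

\begin{lemma}\label{Lem:Label}
Let $m$ be the label of $\{i,j\}$.
\begin{enumerate}
\item It is a simple coroot with $\pi(m)=0$, $n(\gamma_i,m)=n(\gamma_j,m)=-1$ and $|m|=|\gamma_{ij}|$.
\item If $k\notin\{i,j\}$ and $\gamma_k$ is adjacent to $m$, then $k$ is joined to $i$ or $j$ by an edge with label $m$, and $|\gamma_k|=|m|$.
\item The edges with label $m$ form a star, and $d_a+d_b-d_{ab}$ takes the same value on all its edges $\{a,b\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The reflections $s_{\gamma_i}$ and $s_{\gamma_j}$ commute. Let $s$ be their product. By Lemma \ref{Lem:Basic}(4), $m=s\gamma_{ij}$, which gives the Cartan integers and the length. The inversion set of $ws$ consists of the $s\gamma_\beta$ with $\beta\ne\alpha_i,\alpha_j$. It contains $m$, hence also a simple coroot $s\gamma_\beta$ in the support of $m$. As $\pi(m)=0$, we get $\pi(s\gamma_\beta)=0$, and so $\supp\beta\subseteq\{i,j\}$. Thus $\beta=\alpha_i+\alpha_j$, and $m$ is simple.

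(2) We have $(\gamma_k,\gamma_{ij})<0$. By Lemma \ref{Lem:Basic}(2), $k$ is joined to $i$ or $j$, say to $j$, and
$$\gamma_{ijk}=\gamma_{ij}+\gamma_k,\qquad d_{ijk}=d_{ij}+d_k,\qquad|\gamma_k|=|\gamma_{ij}|,\qquad n(\gamma_k,\gamma_{ij})=-1.$$
The last equality shows that $\gamma_k$ is not adjacent to $\gamma_j$. So $\{j,k\}$ has a label $m'$. By Lemma \ref{Lem:Basic}(4), $\gamma_{ijk}-\gamma_{jk}=\gamma_i+m-m'$ is a positive coroot. Hence $m'=m$.

(3) If two edges with label $m$ were disjoint, (2) would join both ends of one to the other and create a cycle. So any two of them meet, and they form a star. For two such edges $\{i,j\}$ and $\{j,k\}$, the proof of (2) gives $d_{ij}+d_k=d_{ijk}=d_i+d_{jk}$.
\end{proof}

We have obtained a star system $\bc$, with distinct labels $m_\tau$ and numbers $a_\tau\ge0$ given by Lemma \ref{Lem:Label}(3). It remains to prove that, for all $\beta\in\Phi^+$,
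\begin{equation}\label{Eq:Goal}
\gamma_\beta=\sum_ik_i(\beta)\gamma_i+\sum_\tau\mu_\tau(\beta)m_\tau,\qquad d_\beta=\sum_ik_i(\beta)d_i-\sum_\tau a_\tau\mu_\tau(\beta).
\end{equation}

\subsection{Roots without multiplicities}
We prove \eqref{Eq:Goal} for $\beta=\beta_S$ by induction on $|S|$. Note that $\mu_\tau(\beta_S)$ is $1$ if $\tau$ has an edge in $S$, and $0$ otherwise. The case $|S|\le2$ is done, so let $|S|\ge3$.

\emph{Case 1: some leaf $i$ of $S$ has $(\gamma_i,\gamma_{S\setminus i})<0$.} By Lemma \ref{Lem:Basic}(2), both $\gamma$ and $\bd$ are additive on $\beta_S=\alpha_i+\beta_{S\setminus i}$. The coroot $\gamma_i$ is adjacent to a simple coroot in the support of $\gamma_{S\setminus i}$. So the edge of $S$ at $i$ is either plain or, by Lemma \ref{Lem:Label}(2), belongs to a star which has an edge in $S\setminus i$. In both cases $\mu_\tau(\beta_S)=\mu_\tau(\beta_{S\setminus i})$ for all $\tau$, and \eqref{Eq:Goal} follows.

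\emph{Case 2: no leaf has this property.} Take two leaves $i\ne j$ and let $T:=S\setminus\{i,j\}$. Then $\gamma_i$ is orthogonal to every simple coroot in the support of $\gamma_{S\setminus i}$. So the edge of $S$ at $i$ has a label $m$, which does not occur in $\gamma_{S\setminus i}$. Likewise the edge at $j$ has a label $m'$, which does not occur in $\gamma_{S\setminus j}$. In particular $m\ne m'$, and
$$\gamma_{S\setminus j}=\gamma_T+\gamma_i+m,\qquad\gamma_{S\setminus i}=\gamma_T+\gamma_j+m'.$$
Write $\gamma_S=\gamma_T+\gamma_i+m+\gamma_j+m'+x$. The first formula in \eqref{Eq:Goal} says that $x=0$.

By Lemma \ref{Lem:Basic}(4), both $\gamma_i+m+x$ and $\gamma_j+m'+x$ are positive coroots. So $x$ is a non-negative combination of simple coroots. Let $u$ be one which occurs in $x$. Since $\pi(x)=0$, it is none of the $\gamma_k$. For $S'=S\setminus i$ and $S'=S\setminus j$ we claim:
\begin{equation}\label{Eq:Anti}
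(u,\gamma_{S'})\le0,\ \text{ with strict inequality if $u$ is adjacent to a label occurring in $\gamma_{S'}$.}
\end{equation}
This is clear if $u$ does not occur in $\gamma_{S'}$. If it does, it is a label with coefficient $1$. It is then adjacent to at least two $\gamma_k$ with $k\in S'$, which cancel its contribution $2$ to $n(u,\gamma_{S'})$.

Now $n(\gamma_{S\setminus j},\gamma_S)=1$ gives $n(\gamma_{S\setminus j},m'+x)=-1$. Already $n(\gamma_{S\setminus j},m')\le-1$. By \eqref{Eq:Anti}, every $u$ occurring in $x$ is orthogonal to $\gamma_{S\setminus j}$. Symmetrically it is orthogonal to $\gamma_{S\setminus i}$, so $u\ne m$. Moreover $n(\gamma_i,\gamma_S)=1$ gives $n(\gamma_i,x)=0$, so $u$ is not adjacent to $\gamma_i$. If $x\ne0$, the connectedness of the support of the coroot $\gamma_i+m+x$ forces some $u$ to be adjacent to $m$. Then $(u,\gamma_{S\setminus j})<0$ by \eqref{Eq:Anti}, a contradiction. Thus $x=0$.

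It remains to find $d_S$. We have $n(\gamma_T,\gamma_S)\le2+n(\gamma_T,m)+n(\gamma_T,m')\le0$. Also $(\gamma_{S\setminus i},\gamma_{S\setminus j})\le0$, for otherwise reflecting one in the other would give a coroot whose image under $\pi$ has coefficients of both signs. Let $k\in T$. By Lemma \ref{Lem:Basic}(3), the vectors
$$f_Sf_Tv_{\varpi_k}^\bd\qquad\text{and}\qquad f_{S\setminus i}f_{S\setminus j}v_{\varpi_k}^\bd$$
are non-zero. Both have the extremal weight $\varpi_k-\beta_S-\beta_T=s_{\beta_S}s_{\beta_T}\varpi_k$, whose weight space is a line. So they have the same degree, that is, $d_S+d_T=d_{S\setminus i}+d_{S\setminus j}$. This gives the second formula in \eqref{Eq:Goal}, and finishes the proof in type $\tt A$.

\subsection{The remaining roots}
Let $\g$ be of type $\tt D$ or $\tt E$, with branch vertex $z$. The positive roots with $k_z\le1$ are exactly the $\beta_S$. Let $\Omega$ be the set of positive roots which are not supported on any arm $J_\tau$, $\tau\in\bc$.

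\begin{lemma}\label{Lem:Sum}
Every root $\beta$ with $k_z(\beta)\ge2$ is a sum of two roots in $\Omega$.
\end{lemma}

\begin{proof}
Let $a,b,c$ be the neighbours of $z$. Only the arm of a star centred at $z$ can contain $z$, and we may assume that it contains neither $a$ nor $b$. Then
$$\beta_0:=(\alpha_z+\alpha_a)+(\alpha_z+\alpha_b+\alpha_c)$$
is a root written as a sum of two roots in $\Omega$. The support of $\beta$ is not of type $\tt A$, so $\beta\ge\beta_0$. Hence $\beta$ is reached from $\beta_0$ through a chain of roots, by adding one simple root $\alpha_i$ at a time. At each step one of the two summands has negative product with $\alpha_i$. Adding $\alpha_i$ to it gives again a root in $\Omega$.
\end{proof}

Next we compare lengths. We claim that $|\gamma_j|=|m_\tau|$ whenever a vertex $j$ of $\tau$ lies on an edge $\{j,k\}$ outside $\tau$. Let $\{i,j\}$ be an edge of $\tau$. By \eqref{Eq:Goal} for three vertices, the support of $\gamma_{ijk}-\gamma_{ij}$ is disjoint from that of $\gamma_{ij}$ and contains a simple coroot adjacent to $\gamma_j$. Lemmas \ref{Lem:Basic}(4) and \ref{Lem:Label}(1) give
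$$|m_\tau|^2=|\gamma_{ij}|^2=-2(\gamma_{ij},\gamma_{ijk}-\gamma_{ij})\ge|\gamma_j|^2=-2(\gamma_j,m_\tau)\ge|m_\tau|^2,$$
which proves the claim.

It follows that $|\gamma_j|=|m_\tau|$ for every vertex $j$ of $\tau$ other than the centre. If $\tau$ has several edges, this is Lemma \ref{Lem:Label}(2). If it has one edge, then $j$ is the end nearer to $z$, and so lies on another edge.

Put $\widehat\gamma_i:=\gamma_i+m_\tau=s_{\gamma_i}m_\tau$ if $i$ is the centre of $\tau$, and $\widehat\gamma_i:=\gamma_i$ if $i$ is not a centre. By the above, $|\widehat\gamma_i|=|\widehat\gamma_j|$ along every edge, plain or not. Normalise both forms so that $|\widehat\gamma_i|^2=|\alpha_i|^2=2$ for all $i$. The $\widehat\gamma_i$ are real coroots with disjoint supports, and $(\widehat\gamma_i,\widehat\gamma_j)$ is a negative integer for each edge $\{i,j\}$. Hence
\begin{equation}\label{Eq:Gram}
(\widehat\gamma_i,\widehat\gamma_j)\le(\alpha_i,\alpha_j)\qquad\text{for all }i,j\in I.
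\end{equation}

By \eqref{Eq:Mu}, $\mu_\tau=k_{i_\tau}$ on $\Omega$. So on $\Omega$ the right hand sides of \eqref{Eq:Goal} are linear in $\beta$, and the first one is $\sum_ik_i(\beta)\widehat\gamma_i$. We now prove \eqref{Eq:Goal} for $k_z(\beta)\ge2$ by induction on the height. Write $\beta=\alpha+\alpha'$ with $\alpha,\alpha'\in\Omega$; then also $\beta\in\Omega$. By induction and \eqref{Eq:Gram},
$$(\gamma_\alpha,\gamma_{\alpha'})\le(\alpha,\alpha')=-1.$$
Lemma \ref{Lem:Basic}(2) shows that $\gamma$ and $\bd$ are additive on this decomposition. This proves \eqref{Eq:Goal}. Hence $\bd\in F^\bc$, and Theorem \ref{Thm:Converse} is proved.\qed

\begin{proof}[Proof of Corollary \ref{Cor:NoPBW}]
By \eqref{Eq:Mu}, every $\bd$ in a star cone is additive on the decomposition of $\beta_0$ in the proof of Lemma \ref{Lem:Sum}. The corresponding root vectors of $\n_-^\bd$ do not commute.
\end{proof}

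\begin{remark}\label{Rem:C2}
The implication (3)$\Rightarrow$(1) fails in type $\tt C_2$. Let $\bd$ be $-1$ on the highest root and $0$ on the other roots. It lies in no star cone, since a point of a star cone is determined by its values in heights one and two. Send $\alpha_1$, $\alpha_2$, $\alpha_1+\alpha_2$, $2\alpha_1+\alpha_2$ to the roots $\wt\alpha_1$, $\wt\alpha_2$, $\wt\alpha_1+\wt\alpha_2$, $\wt\alpha_1+\wt\alpha_2+\wt\alpha_3$ of $\tt A_3$, which form an inversion set. A direct check identifies $V^\bd(\varpi_1)$ with $\mathbb C^4$, and $V^\bd(\varpi_2)$ with the span of the $e_a\wedge e_b$ other than $e_1\wedge e_4$ in $\Lambda^2\mathbb C^4$. These are the corresponding Demazure modules. The classification in types $\tt B$, $\tt C$, $\tt F$ and $\tt G$ remains open.
\end{remark}

\end{document}
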